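\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\SN}{\mathbb S_N}\newcommand{\BN}{\mathbb B_N}
\newcommand{\A}{\mathcal A}\newcommand{\La}{\Lambda}\newcommand{\g}{\gamma}
\newcommand{\bt}{\mathbf t}\newcommand{\one}{\mathbf 1}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\begin{document}

\begin{center}{\bf\large The Bose Gas and the Multispecies Asymmetric\\[1ex]
Simple Exclusion Process on an Interval}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{I. Introduction}

We give exact solutions of two evolution equations for $N$ particles between two walls: (1) the heat equation, and by continuation the Schr\"odinger equation, for the $\delta$-function Bose gas on an interval, with any coupling constant and any Robin conditions at the ends; and (2) the master equation of the asymmetric simple exclusion process (ASEP) on $\{1,\ldots,L\}$, with any number of species and with ends that are closed, absorbing, or attached to integrable reservoirs. The second is our main result.

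For the line, Tracy and Widom \cite{TW1,TW2,TW4}, following Sch\"utz \cite{S}, expressed the solutions as sums of $N$-fold integrals over the symmetric group $\SN$. In \cite{TW3} they treated the half-line, with one species and one reflecting wall, and found sums over the group $\BN$ of signed permutations. A second wall leads to the affine Weyl group. The use of reflection groups in the Bethe Ansatz is due to Gaudin \cite{Ga} and to Gutkin and Sutherland \cite{GS}.

Since \cite{TW3}, the half-line ASEP with a reservoir has been studied in \cite{TW5}, and integral formulas for a reservoir that only injects were obtained in \cite{GGMW,GMRW,GGGMW}. In finite volume there are formulas for the ring \cite{FP,LSW}, and Liao, Yang and Zhang \cite{LYZ} have solved the totally asymmetric one-species process with two reservoirs. What we add is the combination of two boundaries, partial asymmetry and several species. For the Bose gas, the attractive propagator on the line is in \cite{PS}, and the repulsive Bethe eigenfunctions on an interval are known to be complete and orthogonal \cite{E,DE}.

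We now describe the results. Fix $\La>0$ and let
\[D=\{x\in\R^N:\ 0<x_1<\cdots<x_N<\La\}.\]
Denote by $s_0,\ s_i\ (0<i<N),\ s_N$ the reflections in its walls $x_1=0,\ x_i=x_{i+1},\ x_N=\La$. They generate the Coxeter group $W$ consisting of signed permutations followed by translations in $(2\La\Z)^N$. Its {\it mirrors} are the hyperplanes $x_a\in\La\Z$ and $x_a\pm x_b\in2\La\Z$, which cut $\R^N$ into the cells $wD$, one for each $w\in W$. Both of our formulas are sums over $W$.

For ASEP we take $\La=L+1$. There are $N\le L$ particles, each belonging to one of the species $1,\ldots,n$. A particle tries to jump one step to the right at rate $p$ and to the left at rate $q=1-p$. The jump is made if the target is a site of the interval that is empty or holds a particle of lower species; in the latter case the two change places. In addition, a particle at site $1$ changes its species from $j$ to $k$ at rate $Q_{kj}$, and a particle at site $L$ at rate $Q'_{kj}$. For a Markov process the columns of $Q$ and $Q'$ sum to zero, but we allow general complex matrices.

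A {\it configuration} is a point $X$ of $D\cap\Z^N$. Let $\PP_Y(X;t)$ be the matrix, acting on $(\C^n)^{\otimes N}$, whose $(\pi,\pi')$ entry is the probability of going in time $t$ from positions $Y$ with species $\pi'$ to positions $X$ with species $\pi$. Species are listed from left to right. Let $h_i$ be the generator that exchanges $\pi_i$ and $\pi_{i+1}$, at rate $p$ if $\pi_i>\pi_{i+1}$ and at rate $q$ if $\pi_i<\pi_{i+1}$. For $0<p<1$ put
\begin{equation}\tau=p/q,\quad\g=(pq)^{-1/2},\quad C_0=\g(q+Q),\quad C_i=\g(1+h_i),\quad C_N=\g(p+Q'),\label{C}\end{equation}
where $0<i<N$, and $Q$ acts on $\pi_1$ and $Q'$ on $\pi_N$. Our only hypothesis, void when $N=1$, is
\begin{equation}[B,\ CBC-BCB-C]=0\quad\mbox{for }(B,C)=(C_0,C_1)\mbox{ and }(C_N,C_{N-1}).\label{R}\end{equation}
It covers the following cases.

{\it Closed or absorbing ends}. Here $Q$ and $Q'$ are scalars and (\ref{R}) is trivial. The number of integrations is the number of particles, however long the interval. The case $N=L=n$ is biased card shuffling.

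{\it Reservoirs}. Take $N=L$ and count vacancies as the lowest species. Adding scalars to $Q$ and $Q'$ then only multiplies $\PP$ by an exponential in $t$, so (\ref{R}) need hold only after such a shift. For $p\ne q$, the substitution $C=\sqrt\tau+\mathsf e_1$, $B=\sqrt\tau-\omega\mathsf e_0$ with $\omega=\tau^{-1/2}-\tau^{1/2}$ turns (\ref{R}) into
\[\mathsf e_1\mathsf e_0\mathsf e_1\mathsf e_0-\mathsf e_0\mathsf e_1\mathsf e_0\mathsf e_1=\omega\,(\mathsf e_0^2\mathsf e_1\mathsf e_0-\mathsf e_0\mathsf e_1\mathsf e_0^2).\]
This is the relation of Cramp\'e, Finn, Ragoucy and Vanicat \cite[Prop.~4.1]{CFRV}, which is satisfied by all their integrable multispecies reservoirs. These may be chosen independently at the two ends.

{\it Currents}. Conjugating $Q$ by a diagonal matrix preserves (\ref{R}). So we also obtain the joint generating function of the net numbers of particles of each species that have entered on the left.

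Hypothesis (\ref{R}) cannot be weakened in a formula of this kind, because by Lemma~1 the Bethe amplitudes exist only when it holds. For several species these amplitudes are ordered products of matrices, as they are on the line. We do not consider asymptotics.

The main difficulty in \cite{TW3} came from a pole, in the sum of two integration variables, that appears when particles meet head-on. It was handled by averaging over circles of different radii. With two walls the particles meet arbitrarily often, and the pole has arbitrarily high order. We integrate over vertical lines, which avoid it. Two new facts are then needed: a count of collisions (Lemma~3), which gives the integrals a meaning, and a cancellation between terms with different numbers of reflections (Lemma~5), which gives the last boundary condition.

The Bose gas, which is much easier, is in Section II, and ASEP is in Section III. Two auxiliary lemmas are proved in Section IV.

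\sect{II. Bose Gas on an Interval}

Let $e_1,\ldots,e_N$ be the standard basis, and put $n_0=e_1$, $n_i=e_{i+1}-e_i$, $n_N=-e_N$. The Hamiltonian $H$ is $-\sum\partial^2/\partial x_a^2$ on $D$ with the boundary conditions
\begin{equation}n_i\cdot\nabla\Psi=c_i\Psi\quad\mbox{on the $i$th wall},\qquad c_1=\cdots=c_{N-1}=c.\label{bcB}\end{equation}
The constants $c,c_0,c_N$ are arbitrary complex numbers. We also allow $c_0$ or $c_N$ to be $\infty$, meaning a hard wall.

For a mirror $\Pi$ let $c_\Pi$ be $c_0$, $c_N$ or $c$ according as $\Pi$ has the form $x_a\in2\La\Z$, $x_a\in\La+2\La\Z$ or $x_a\pm x_b\in2\La\Z$. If $\Pi$ separates $D$ from $wD$, let $\alpha_\Pi$ be its normal of the form $\pm e_a$ or $\pm e_a\pm e_b$ that points toward $wD$. Define
\[A_w(k)=\prod_{\Pi\ {\rm separates}\ D,\,wD}\Big(-\frac{c_\Pi+i\,k\cdot\alpha_\Pi}{c_\Pi-i\,k\cdot\alpha_\Pi}\Big),\]
a factor being $-1$ when $c_\Pi=\infty$. Choose $\kappa_w\in\R^N$ with $\kappa_w\cdot\alpha_\Pi>|c_\Pi|$ for all the other factors. The proof shows that this is possible.

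\head{Theorem 1}. For ${\rm Re}\,t>0$ the kernel of $e^{-tH}$ is the absolutely convergent sum
\begin{equation}\Psi_y(x;t)=\sum_{w\in W}\int_{\R^N+i\kappa_w}A_w(k)\,e^{ik\cdot(wx-y)-t\,k\cdot k}\,\frac{dk}{(2\pi)^N}.\label{Psi}\end{equation}

\head{Remark}. For real couplings $H$ is self-adjoint and bounded below, so the Schr\"odinger propagator is the strong limit of (\ref{Psi}) as $t$ approaches the imaginary axis.

\head{Proof}. Let $\Pi$ separate $D$ from $wD$. On $D$ the function $\alpha_\Pi\cdot x$ lies between the levels of two consecutive parallel mirrors, one of which is the level $0$. Hence $\Pi$ has level $\ge0$, and $\alpha_\Pi\cdot x>0$ on $wD$. So all the $\alpha_\Pi$ are positive on the chamber of $\BN$ that contains $wD$. That chamber contains a signed permutation $\kappa$ of $(1,\ldots,N)$, and $\kappa\cdot\alpha_\Pi\ge1$. A large multiple of $\kappa$ will serve as $\kappa_w$. Moreover $|\sum r_\Pi\alpha_\Pi|\ge\delta\sum r_\Pi$ when all $r_\Pi\ge0$, where $\delta=1/|\kappa|$ depends only on $N$.

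On the contour, the factor belonging to $\Pi$ equals $\int_{[0,\infty)}e^{irk\cdot\alpha_\Pi}\mu_\Pi(dr)$, where $\mu_\Pi=\delta_0-2c_\Pi e^{-c_\Pi r}dr$, or $-\delta_0$ for a hard wall. With $v=wx-y$, the $w$-term of (\ref{Psi}) is therefore
\[(4\pi t)^{-N/2}\int\exp\Big(-\frac1{4t}\Big|v+\sum r_\Pi\alpha_\Pi\Big|^2\Big)\prod\mu_\Pi(dr_\Pi),\]
whichever $\kappa_w$ was chosen. For $x,y\in\overline D$ we have $v\cdot\alpha_\Pi\ge0$, so the squared length in the exponent is at least $|v|^2+\delta^2\sum r_\Pi^2$. There are $O(1+|v|)$ separating mirrors. Thus the term is bounded by
\begin{equation}|t|^{-N/2}\,K^{1+|v|}\,e^{-|v|^2\,{\rm Re}\,(1/4t)},\label{est}\end{equation}
with $K$ bounded as long as ${\rm Re}\,(1/t)$ stays away from zero. Derivatives have similar Gaussian bounds. So the series may be differentiated termwise on $\overline D$, and it satisfies the heat equation.

For the $i$th boundary condition, pair $w$ with $ws_i$, named so that the mirror $\Pi$ between their cells separates $D$ from $ws_iD$. Then $A_{ws_i}$ is $A_w$ times the factor belonging to $\Pi$, and the contour for $ws_i$ serves for both terms. On the $i$th wall the two exponentials agree, and $n_i\cdot\nabla-c_i$ multiplies them by $-ik\cdot\alpha_\Pi-c_i$ and $ik\cdot\alpha_\Pi-c_i$ respectively. So the two contributions cancel. At a hard wall the terms themselves cancel. This gives (\ref{bcB}).

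Finally, the identity term is the free heat kernel. If $y$ stays in a compact subset of $D$, then $|v|$ is bounded below in all other terms, and by (\ref{est}) their sum tends uniformly to zero as $t\downarrow0$. So (\ref{Psi}) is the kernel of $e^{-tH}$ for $t>0$, and by analyticity for ${\rm Re}\,t>0$.

\sect{III. ASEP on an Interval}

We assume $0<p<1$; total asymmetry is treated at the end of the section. Write
\begin{equation}\PP_Y(X;t)=\tau^{\sum(x_i-y_i)/2}\,e^{-Nt}\,G(X;t/\g).\label{gauge}\end{equation}
With $x_0=0$ and $x_{N+1}=\La$, the master equation becomes
\begin{equation}\frac{dG(X)}{dt}=\sum_{X'}G(X')+\sum_{0\le i\le N:\ x_{i+1}=x_i+1}C_i\,G(X),\qquad G(X;0)=\delta_Y(X),\label{master}\end{equation}
where $X'$ runs over those $X\pm e_i$ that are configurations. The differential equation holds if $G$ extends to $\Z^N$ so that
\begin{equation}\frac{dG(X)}{dt}=\sum_{i=1}^N\,[G(X+e_i)+G(X-e_i)],\label{free}\end{equation}
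and so that for $0\le i\le N$ and every configuration with $x_{i+1}=x_i+1$,
\begin{equation}G(X+e_i)+G(X-e_{i+1})=C_i\,G(X).\label{bc}\end{equation}
A term containing $e_0$ or $e_{N+1}$ is to be omitted.

We use the plane waves $\xi^{wX}=\prod_a\xi_a^{(wX)_a}$. Such a wave is a constant times $\prod_i\eta_i^{x_i}$, where $\eta=\eta(w)$ is obtained by permuting the $\xi_a$ and inverting some of them. Define, for $0<i<N$,
\[S_i(\eta)=-1-\frac{\eta_i-\eta_{i+1}}{1+\eta_i\eta_{i+1}-\g\eta_i}\,C_i,\]
and
\[S_0(\eta)=-(1-C_0/\eta_1)^{-1}(1-C_0\eta_1),\qquad S_N(\eta)=-(1-C_N\eta_N)^{-1}(1-C_N/\eta_N).\]
The amplitudes are determined by
\begin{equation}A_{\rm id}=1,\qquad A_{ws_i}=S_i(\eta(w))\,A_w.\label{A}\end{equation}
Since $C_i^2=\g C_i$ for $0<i<N$, we have
\[S_i=-(1+\eta_i\eta_{i+1}-C_i\eta_i)^{-1}(1+\eta_i\eta_{i+1}-C_i\eta_{i+1}).\]
So for each $0\le i\le N$, the recursion (\ref{A}) says exactly that $A_w\xi^{wX}+A_{ws_i}\xi^{ws_iX}$ satisfies the $i$th condition (\ref{bc}).

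\head{Lemma 1}. Rational matrix functions $A_w(\xi)$ satisfying (\ref{A}) exist if and only if (\ref{R}) holds.

\medskip
Let $\sigma_a=\sigma_a(w)$ be the sign of the $a$th coordinate on $wD$. In the $w$-term we substitute
\[\xi_a=u_a^{-\sigma_a}\]
and let $u_a$ run upward along a line ${\rm Re}\,u_a=R_a$ with $R_a$ large.\footnote{Each $du_a$, $d\xi_a$ or $d\eta_a$ below carries a factor $(2\pi i)^{-1}$.} For $\bt=(t_1,\ldots,t_N)$ set
\[I[f](\bt)=\int\cdots\int f(u)\,\prod_ae^{t_a(u_a+1/u_a)}\,\frac{du_a}{u_a}.\]
Our integrands grow polynomially, so this is understood as a distribution in $\bt$, like any inverse Laplace transform. The hyperplanes $\nu\cdot\bt=0$, with $0\ne\nu\in\{0,\pm1\}^N$, cut the positive orthant into {\it chambers}. We shall see that on each chamber the distribution is an analytic function, given by an ordinary contour integral. We write $\one=(1,\ldots,1)$.

\head{Theorem 2}. Let $1\le N\le L$ and assume (\ref{R}). For all configurations $X,Y$ and all $t>0$, the transition matrix is given by (\ref{gauge}) with
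\begin{equation}G(X;t)=\sum_{w\in W}\int\cdots\int A_w(\xi)\,\xi^{wX-Y}\,\prod_ae^{t(u_a+1/u_a)}\,\frac{du_a}{u_a}.\label{G}\end{equation}
Each integral means the limit of $I[A_w\xi^{wX-Y}](\bt)$ as $\bt\to t\one$ through the chambers. These limits exist, and the series converges absolutely.

\head{Remark 1}. The proof gives a compact cycle, a finite signed sum of tori, that may replace the lines in all terms at once. On it the series can be summed. Let $T_a$ be translation by $2\La\sigma_ae_a$ and put
\begin{equation}M_a=u_a^{-2\La}A_{T_a}.\label{M}\end{equation}
By (\ref{cocycle}) below these matrices commute, and replacing $w$ by $T_aw$ multiplies the integrand on the right by $M_a$. So we may keep only the $4^NN!$ terms with all $|(wX)_a|<2\La$, and insert the factor $\prod_a(1-M_a)^{-1}$. For one species and closed ends,
\[M_a=u_a^{-2L}\prod_{b\ne a}\frac{(1+u_au_b-\g u_a)(u_a+u_b-\g u_au_b)}{(1+u_au_b-\g u_b)(u_a+u_b-\g)},\]
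and the equations $M_a=1$ are the Bethe equations.

\head{Remark 2}. Let $L\to\infty$ with $X$ and $Y$ fixed. The bound (\ref{bound}) below is uniform in $L$, so only the terms with $w\in\BN$ remain. For $n=1$ and $Q=0$ this gives the half-line probability of \cite{TW3}, without an average over contours.

\medskip
We need some facts about the integrals. Let $\A$ be the set of vectors $e_a$ and $e_a+e_b\ (a<b)$, regarded also as linear forms in $u$. A {\it monomial} is a function
\[g=\prod_au_a^{-k_a}\prod_{a<b}(u_a+u_b)^{-k_{ab}},\qquad k_a,k_{ab}\in\Z,\quad k_{ab}\ge0.\]
Let $\A_g\subset\A$ be the set of forms in its denominator, and let $\check g(\bt)=\int g\,e^{\bt\cdot u}du$, taken over the lines. For $\nu\in\R^N$ let $\deg_\nu g$ be the degree in $s$ of $g(u+s\nu)$ for generic $u$. Call a chamber {\it central} if its closure contains $\one$. The {\it cone} of a set of vectors is the set of their nonnegative linear combinations.

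\head{Lemma 2}. (i) For each chamber there is a finite signed sum $\Gamma$ of tori, on which no form in $\A$ vanishes, such that $\check g(\bt)=\int_{\rho\Gamma}g\,e^{\bt\cdot u}du$ on the chamber, for all monomials $g$ and all $\rho>0$. In particular $\check g$ is there a homogeneous polynomial of degree $-N-\deg g$, or zero.

(ii) If $\one$ is not in the cone of $\A_g$, then $\check g=0$ on all central chambers.

(iii) Suppose that $\deg_\nu g\le-2$ for every nonzero $\nu\in\{0,\pm1\}^N$ such that $\one$ is in the cone of $\A_g\cap\nu^\perp$. Then the polynomials belonging to the central chambers all have the same value at $\one$.

\head{Proof of Theorem 2}. Put $f_w(X)=A_w\xi^{wX-Y}$. We first show that (\ref{G}) makes sense, and then verify the equation, the boundary conditions and the initial condition.

\head{The factors of \boldmath$A_w$}. Fix $w$ and a configuration $X$, and set
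\[z_a=\sigma_a(wX)_a>0,\qquad y'_a=\sigma_ay_a\in(-\La,\La),\qquad d_a=z_a-y'_a.\]
Then $f_w(X)=A_w\prod u_a^{-d_a}$. Move a point $\zeta$ along a generic segment from near $y'$ to near $z$. The point $(\sigma_a\zeta_a)$ goes from $D$ to $wD$, crossing one mirror at a time, and by (\ref{A}) each crossing contributes one factor to $A_w$. Since $z_a>0$, $|y'_a|<\La$ and $|y'_a+y'_b|<2\La$, the functions $\zeta_a$ and $\zeta_a+\zeta_b$ cross mirrors only upward. So there are three kinds of factor:
\[\begin{array}{lll}
{\rm(a)}&\zeta_a-\zeta_b\mbox{ increases through }2\La\Z:&\displaystyle-1+\frac{u_a-u_b}{1+u_au_b-\g u_b}\,C_i,\\[2.5ex]
{\rm(b)}&\zeta_a+\zeta_b\mbox{ increases through }2\La\Z:&\displaystyle-1+\frac{u_au_b-1}{u_a+u_b-\g}\,C_i,\\[2.5ex]
{\rm(c)}&\zeta_a\mbox{ increases through }\La\Z:&(1-C_i/u_a)^{-1}(u_aC_i-1).
\end{array}\]
Here $0<i<N$ in (a) and (b), and $i=0$ or $N$ in (c). Indeed, just before the crossing $(\eta_i,\eta_{i+1})$ is $(1/u_a,1/u_b)$ or $(u_b,u_a)$ in case (a), and $(1/u_a,u_b)$ or $(1/u_b,u_a)$ in case (b). In case (c), $\eta_1=u_a$ or $\eta_N=1/u_a$.

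Let $m_{ab}$ be the number of factors (b) for the pair $a,b$, and $r_a$ the number of factors (c) for $a$. They count head-on collisions and reflections. If $r_a=0$ then $y'_a,z_a\in(0,\La)$. Hence
\begin{equation}m_{ab}>0\ \mbox{ implies }\ r_a+r_b>0,\label{mr}\end{equation}
and all the $r_a$ vanish only when $w\in\SN$.

When all forms in $\A$ are large we may expand the factors in monomials. The factors (a) and $e^{t_a/u_a}$ give nonpositive powers of the variables. A factor (b) gives $1$, $(u_a+u_b)^{-j}$ and $u_au_b(u_a+u_b)^{-j}$ with $j\ge1$. A factor (c) gives $u_a^j$ with $j\le1$. By the {\it monomials of $w$} we mean those obtained by multiplying out $f_w(X)\prod u_a^{-1}e^{t_a/u_a}$ in this way. They have $k_{ab}>0$ only if $m_{ab}>0$. The expansions may be integrated termwise, both on the lines (against a test function) and on $\rho\Gamma$. So by Lemma 2(i), on each chamber $I[f_w]$ is the integral of the same integrand over $\rho\Gamma$, for all $\rho$ larger than a constant independent of $w$.

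\head{Convergence}. Let $|z|=\sum z_a$. We have $m_{ab}\le1+(z_a+z_b)/2\La$ and $r_a\le1+z_a/\La$. Since $N+1\le\La$,
\[\sum m_{ab}+\sum r_a\le\frac{N+1}{2\La}\,|z|+O(1)\le\frac{|z|}2+O(1).\]
On $\rho\Gamma$ the factors (a) are $O(1)$, the others are $O(\rho)$, and there are $O(|z|)$ factors in all. Each $|u_a|$ is comparable to $\rho$. Thus
\begin{equation}\|f_w(X)\|\le K_\rho\,(K/\sqrt\rho)^{|z|}\quad\mbox{on }\rho\Gamma,\label{bound}\end{equation}
with $K$ independent of $\rho$ and $w$, and $K_\rho$ independent of $w$. For large $\rho$ the sum over $W$ converges absolutely and uniformly on $\rho\Gamma$. The same is true for any $X\in\Z^N$, since a unit step in $X$ multiplies $f_w$ by some $u_a^{\pm1}$.

\head{Existence of the limits}. For $J\subset\{1,\ldots,N\}$ let $d(J)$, $r(J)$, $m(J)$ be the sums of the $d_a$, the $r_a$ and the $m_{ab}\ (a<b)$ with indices in $J$. Call a nonempty $J$ {\it covered} if $\sum_{a\in J}e_a$ is in the cone of the vectors $e_a$ with $r_a>0$ and $e_a+e_b$ with $m_{ab}>0$. Only vectors with indices in $J$ can occur in such a representation.

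\head{Lemma 3}. If $J$ is covered then $d(J)\ge2m(J)+2r(J)$.

\head{Proof}. For $\zeta$ on no mirror, let $\Sigma(\zeta)$ consist of the multiples of $\La$ and all numbers congruent modulo $2\La$ to some $\pm\zeta_a$ with $a\in J$. Label the elements of $\Sigma(\zeta)$ in increasing order by the integers, with $0$ labeled $0$, and call the label the {\it rank}.

Follow the sum of the ranks of the $\zeta_a\ (a\in J)$ as $\zeta$ moves from $y'$ to $z$. Only crossings with all indices in $J$ matter. At a crossing (a) one rank rises by one and another falls by one. At a crossing (b) both ranks rise by one. At a crossing (c) the rank of $\zeta_a$ rises by two, since it passes a multiple of $\La$ and its own image. So the sum increases by $2m(J)+2r(J)$.

Define $\chi(s)=s-{\rm rank}\,(s)$ on $\Sigma(z)$, and $\chi'$ likewise on $\Sigma(y')$. Then
\[d(J)-2m(J)-2r(J)=\sum_{a\in J}\theta_a,\qquad\theta_a=\chi(z_a)-\chi'(y'_a).\]
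Both sets consist of integers, so $\chi$ and $\chi'$ are nondecreasing. Both sets are symmetric about each $k\La$, which has rank $k(|J|+1)$. So
\[\chi(s)+\chi(2k\La-s)=2k(\La-|J|-1),\]
and the same holds for $\chi'$. Therefore, if $y'_a+y'_b<2k\La<z_a+z_b$ with $a,b\in J$ not necessarily distinct, then
\[\chi'(y'_a)+\chi'(y'_b)\le2k(\La-|J|-1)\le\chi(z_a)+\chi(z_b).\]
This shows that $\theta_a+\theta_b\ge0$ when $m_{ab}>0$, and that $\theta_a\ge0$ when $r_a>0$. As $J$ is covered, $\sum_J\theta_a\ge0$. The lemma is proved.

\medskip
Let $g$ be a monomial of $w$, and let $\nu$ have support $J$. A factor (b) contributes at most $2$ to $\deg_\nu g$ if both its indices are in $J$, and at most $0$ otherwise. Hence
\[\deg_\nu g\le2m(J)+r(J)-d(J)-|J|.\]
If $J$ is covered then $r(J)\ge1$ by (\ref{mr}), and Lemma 3 gives
\begin{equation}\deg_\nu g\le-|J|-1.\label{deg}\end{equation}

Now suppose that $0\ne\nu\in\{0,\pm1\}^N$ and that $\one$ is in the cone of $\A_g\cap\nu^\perp$. Then $\nu\cdot\one=0$, so $|J|\ge2$. A vector in $\A_g\cap\nu^\perp$ either has no index in $J$, or is $e_a+e_b$ with $a,b\in J$ and $m_{ab}>0$. So $J$ is covered and $\deg_\nu g\le-3$. By Lemma 2(iii), all central chambers give the same limit for $I[f_w(X)]$. Since we have one degree to spare, {\it the same is true for $I[u_a^{\pm1}f_w(X)]$}.

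\head{The equation, and the boundary conditions with \boldmath$i\ge1$}. Fix a central chamber, and define $G(X;t)$ for all $X\in\Z^N$ by (\ref{G}) with its cycle $\rho\Gamma$. This is an entire function of $t$ and satisfies (\ref{free}) term by term. For $i\ge1$ the mirror between $wD$ and $ws_iD$ is not a coordinate hyperplane, so $\sigma(ws_i)=\sigma(w)$. The two terms then use the same substitution, and together they satisfy (\ref{bc}).

\head{The boundary condition with \boldmath$i=0$}. Induction on the length of $w$ gives
\begin{equation}A_{vw}(\xi)=A_w(\eta(v))\,A_v(\xi).\label{cocycle}\end{equation}
In particular $A_{Tw}=A_wA_T$ for a translation $T$. The next lemma is the form taken here by the pairing of terms in \cite{TW3}.

\head{Lemma 4}. Fix signs $\sigma$ and put $\xi_a=u_a^{-\sigma_a}$. Let $s$ be the reflection in a mirror $\sigma_bx_b-\sigma_cx_c\in2\La\Z$. On the hyperplane $u_b=u_c$ we have $\xi^{sx}=\xi^x$, and $A_{sw}=-A_w$ for all $w$.

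\head{Proof}. The first statement is clear, and it gives $\eta(s)=\xi$. At a generic point of the hyperplane all the $S$-factors are regular and invertible, and $A_{sw}=A_wA_s$ by (\ref{cocycle}). Choose $v$ so that $vD$ has a wall on the mirror. Then $sv=vs_i$ with $0<i<N$, and $\eta_i(v)=\eta_{i+1}(v)$. So $S_i=-1$ and $A_{sv}=-A_v$. Hence $A_s=-1$, which proves the lemma.

\medskip
Let $X$ be a configuration with $x_1=1$, and put
\[F_w=f_w(X-e_1)-C_0f_w(X)=(\eta_1^{-1}-C_0)\,f_w(X).\]
We must show that the integrals of the $F_w$ add up to zero. As functions of $\xi$ we have $F_w+F_{ws_0}=0$, which disposes of the pairs with $\sigma(ws_0)=\sigma(w)$. The remaining $w$ are those with $z_a=1$ for some $a$. Divide them into finite classes by fixing $a$, $\sigma$ and $\sum_b\lfloor z_b/2\La\rfloor$, and let $F$ be the sum of the $F_w$ over one class. The map $w\mapsto ws_0$ takes this class onto the class with $\sigma_a$ reversed. The sum $\widetilde F$ for that class is obtained from $-F$ by $u_a\to1/u_a$.

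As a function of $u_a$, the sum $F$ has finite poles only at $0$ and where $u_a^{\pm1}=\g-u_b$ for some $b\ne a$. When $\sigma_a=1$ this follows from the list of factors: $r_a=0$, and $\zeta_b-\zeta_a$ crosses mirrors only upward because it starts in $(-2\La,2\La)$ and ends positive. For $\sigma_a=-1$ it follows by the symmetry just noted. Put $\delta_b=u_a+u_b-\g$.

\head{Lemma 5}. Let $a,b,c$ be distinct. Near a generic point of $\delta_b=\delta_c=0$, the function $F$ is the sum of a function with poles only on $\delta_b=0$ and a function with poles only on $\delta_c=0$.

\head{Proof}. Near such a point the only singular factors are the factors (b) for the pairs $a,b$ and $a,c$. So the terms with $m_{ab}=0$ or $m_{ac}=0$ have the required form. Among the others, consider those with given values of all $z_j,\ j\ne b,c$.

Let $l_b\ge0$ be the least multiple of $2\La$ exceeding $y'_a+y'_b$. Since $z_a=1$, we have $m_{ab}\ge1$ exactly when $z_b>l_b$, and $m_{ab}=1$ exactly when $l_b<z_b<l_b+2\La$. The same holds for $c$. Let $E$ be the set of all $w$ with the given $\sigma$ and $z_j$ and with $m_{ab}=m_{ac}=1$, and let $F_0=\sum_{w\in E}F_w$. The terms under consideration are those indexed by $T_b^jT_c^kw$, with $w\in E$, $j,k\ge0$ and $j+k$ fixed. With $M_b,M_c$ as in (\ref{M}), their sum is one coefficient of the formal power series in $\lambda$
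\begin{equation}F_0\,(1-\lambda M_b)^{-1}(1-\lambda M_c)^{-1}=\delta_b\delta_cF_0\,U_b^{-1}U_c^{-1},\label{series}\end{equation}
where $U_b=\delta_b-\lambda\delta_bM_b$ and $U_c=\delta_c-\lambda\delta_cM_c$. These two commute, since $T_b$ and $T_c$ do.

Increasing $\zeta_b$ by $2\La$ produces one factor (b) for the pair $a,b$ and none for the pair $a,c$. So $\delta_bM_b$ is holomorphic near our point, as are $\delta_cM_c$ and $\delta_b\delta_cF_0$.

Consider the hyperplane $\delta_b=\delta_c$, which is $u_b=u_c$. The reflection exchanging $z_b-l_b$ and $z_c-l_c$ preserves $E$, so $F_0$ vanishes on this hyperplane by Lemma 4. Also $T_bT_c^{-1}$ is a product of two reflections of the kind in Lemma 4, so $M_b=M_c$ there. Thus
\[\delta_b\delta_cF_0=(\delta_b-\delta_c)F_1,\qquad U_b-U_c=(\delta_b-\delta_c)(1-\lambda V),\]
with $F_1$ and $V$ holomorphic. It follows that (\ref{series}) equals
\[F_1\,(1-\lambda V)^{-1}\,(U_c^{-1}-U_b^{-1}).\]
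The coefficients of $U_b^{-1}$ have poles only on $\delta_b=0$, and those of $U_c^{-1}$ only on $\delta_c=0$. The lemma is proved.

\medskip
We claim that in the region where $t_a>t_b$ for all $b\ne a$, the $u_a$-line in $I[F]$ may be replaced by the unit circle. Integrate against a test function $\varphi$ supported in this part of the positive orthant. The exponential is then replaced by a function which, when all $|u_j|\ge1$, is
\begin{equation}O\Big((1+|u|)^{-k}\exp\max_{\bt\in{\rm supp}\,\varphi}\bt\cdot{\rm Re}\,u\Big)\quad\mbox{for every }k,\label{PW}\end{equation}
and likewise for its derivatives. Take the $R_j$ distinct. Then all integrals that follow converge absolutely.

Closing the $u_a$-line to the left gives the integral over the unit circle, plus the residues at $u_a=\g-u_b$. Consider the $b$th residue as a function of $u_b$ in the half-plane ${\rm Re}\,u_b\ge R_b$. Its only possible poles are at the points $u_b=u_c$, and by Lemma 5 these are absent for almost all values of the other variables. By (\ref{PW}) and $t_a>t_b$ it decays rapidly in the half-plane. So its $u_b$-integral is zero, which proves the claim.

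Integration over the unit circle against $e^{t_a(u_a+1/u_a)}du_a/u_a$ is invariant under $u_a\to1/u_a$. Therefore $I[F]+I[\widetilde F]=0$ in the region. The region contains a central chamber, and we showed that the limit of $I[F_w]$ is the same for all central chambers. So the classes cancel in pairs, and (\ref{bc}) holds for $i=0$.

\head{The initial condition}. Suppose first that $w\notin\SN$, and let $g$ be a monomial of $w$ with $\check g\ne0$ on our chamber. By Lemma 2(ii), $\one$ is a nonnegative combination of vectors in $\A_g$. Restrict this representation to the coordinates in the nonempty set
\[J=\{a:\ r_a>0\mbox{ or }k_a\le0\}.\]
If $e_a\in\A_g$ and $a\in J$, then $r_a>0$. If $e_a+e_b\in\A_g$ with $a\in J$ and $b\notin J$, then $r_a>0$ by (\ref{mr}). So $J$ is covered. Apply (\ref{deg}) with $\nu=\sum_{a\in J}e_a$. Since $k_b\ge1$ for $b\notin J$,
\[\deg g\le\deg_\nu g-(N-|J|)<-N.\]
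Thus $\check g$ is homogeneous of positive degree, and the $w$-term vanishes at $t=0$.

For $w\in\SN$ there are only factors (a), and the lines may be replaced by large circles. It remains to show that, over small circles,
\begin{equation}\sum_{w\in\SN}\int\cdots\int A_w(\xi)\,\xi^{wX-Y}\prod_a\frac{d\xi_a}{\xi_a}=\delta_Y(X).\label{line}\end{equation}
This is the initial condition for the multispecies process on $\Z$ \cite{TW4}. We include a short proof.

If $x_1\ge y_1$, integrate over $\xi_1$. The result is zero unless $x_1=y_1$ and $w$ fixes the first coordinate, and in that case we are reduced to $N-1$ particles.

If $x_1<y_1$, use the $\eta_i$ as variables of integration in every term, on circles of distinct radii, and expand the $\eta_1$-contour. Nothing comes from infinity, because $\eta_1$ has a negative exponent and the factors are bounded there. We pass simple poles at $\eta_1=\g-1/\eta_j$. Inside the $\eta_j$-circle the residue can be singular only at $0$ and at the other $\eta_k$, where it has at most simple poles. By Lemma 4 the total integrand vanishes when $\eta_j=\eta_k$, so these poles are absent. A term contributes to the residue only if $\eta_j=\xi_a$ and $\eta_1=\xi_b$ with $a<b$. As $\eta_j\to0$ its contribution is $O(\eta_j^{\,x_j-x_1+y_b-y_a-2})$, which is bounded. So the $\eta_j$-integral is zero.

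This proves (\ref{line}). Hence $G$ is the unique solution of the finite linear system (\ref{master}), and Theorem 2 is proved.

\head{Total asymmetry}. Replace $u$ by $\g u$ in (\ref{G}) and put $P_i=C_i/\g$. Let $\widehat A_w$ be the product obtained by replacing the factors (a), (b), (c) by
\[-1+\frac{(u_a-u_b)P_i}{pq+u_au_b-u_b},\qquad-pq+\frac{(u_au_b-pq)P_i}{u_a+u_b-1},\qquad(1-P_i/u_a)^{-1}(u_aP_i-pq).\]
Let $\Delta=\sum(x_i-y_i)$, and define $2\beta_w=d(J)-2m(J)-2r(J)-\Delta$ with $J=\{1,\ldots,N\}$. Then Theorem 2 reads
\begin{equation}\PP_Y(X;t)=p^{\Delta}\sum_{w\in W}(pq)^{\beta_w}\int_{\rho\Gamma}\widehat A_w\prod_au_a^{-d_a-1}\,e^{t(u_a+pq/u_a-1)}\,du_a.\label{TASEP}\end{equation}

\head{Corollary}. We have $\beta_w\ge0$. Formula (\ref{TASEP}) also holds for $q=0$, with $0^0=1$, whenever $Q$ and $Q'$ are limits as $q\to0$ of matrices for which (\ref{R}) holds.

\head{Proof}. Use the notation of Lemma 3. If $z_a\equiv\pm x_j$ modulo $2\La$ then $z_a\ge x_j$, so $\chi(z_a)\ge x_j-j$. Also $\chi'(y'_a)\le y_a-a$. Thus $\sum\theta_a\ge\Delta$, which says $\beta_w\ge0$. For a fixed large $\rho$, the terms of (\ref{TASEP}) now satisfy a bound of the form (\ref{bound}) uniformly as $q\to0$, and we may pass to the limit. The case $p=0$ is the mirror image of this one.

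\sect{IV. Proofs of Lemmas 1 and 2}

\noindent{\bf Proof of Lemma 1}. The recursion (\ref{A}) has a solution if and only if it respects the Coxeter relations of $W$. The relations $s_i^2=1$ are respected by the quotient form of the $S_i$. So are the relations $s_is_j=s_js_i$ for $|i-j|\ge2$, since then $C_i$ and $C_j$ commute. The $C_i$ with $0<i<N$ satisfy the Hecke relations \cite{ADHR}
\[C_i^2=\g C_i,\qquad C_iC_{i+1}C_i-C_i=C_{i+1}C_iC_{i+1}-C_{i+1}\quad(i+1<N).\]
Put $f(a,b)=(a-b)/(1+ab-\g a)$ and $f_{jk}=f(\eta_j,\eta_k)$. The braid relations of length three reduce to the elementary identity
\[f_{13}=f_{12}+f_{23}+\g f_{12}f_{23}+f_{12}f_{13}f_{23}.\]

There remain the two relations of length four. They are exchanged by reversing the interval, so we consider the left one. The computation is a variant of \cite[Prop.~4.1]{CFRV}. Write $B=C_0$, $C=C_1$, $(\eta_1,\eta_2)=(a,b)$, and
\[k_a(x)=\frac{1-ax}{1-x/a},\qquad K_a=k_a(B),\qquad g=\frac1{f(a,b)},\qquad\bar g=\frac1{f(1/a,b)}.\]
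Since $f(a,b)=f(1/b,1/a)$, the relation is
\[K_a(\bar g+C)K_b(g+C)=(g+C)K_b(\bar g+C)K_a.\]
Let $\lambda$ and $\mu$ denote left and right multiplication by $B$. Multiply the relation on both sides by $1-B/a$. It becomes
\[(a-1/a)\,[B,CK_bC]=\{U(\lambda,\mu)k_b(\mu)-U(\mu,\lambda)k_b(\lambda)\}\,C,\]
where
\begin{align*}U(\lambda,\mu)&=g(1-a\lambda)(1-\mu/a)-\bar g(1-\lambda/a)(1-a\mu)\\
&=(a-1/a)(\g\lambda-\lambda\mu-1)+(g-\bar g+a-1/a)(1-b\lambda)(1-\mu/b).\end{align*}
The last summand times $k_b(\mu)$ is symmetric in $\lambda$ and $\mu$, so it drops out. The relation is therefore
\begin{equation}[B,C\psi(B)C]=\{(\g\lambda-\lambda\mu-1)\psi(\mu)-(\g\mu-\lambda\mu-1)\psi(\lambda)\}\,C\label{psi}\end{equation}
with $\psi=k_b$. Now (\ref{psi}) is true for $\psi=1$, and $k_b(x)=b^2+(1-b^2)\sum_{j\ge0}(x/b)^j$. So the relation holds identically if and only if (\ref{psi}) holds for all $\psi(x)=x^j$. The case $j=1$ is (\ref{R}), which is thus necessary.

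Conversely, suppose that $Z=CBC-BCB-C$ commutes with $B$. Put
\[\Omega_j=CBCB^jC-CB^jCBC.\]
Then $\Omega_0=0$ and $0=C[Z,B^j]C=\g\Omega_j-\Omega_{j+1}$, so every $\Omega_j$ is zero. Substituting $CBC=Z+BCB+C$ in $\Omega_j=0$ gives
\[[B,CB^{j+1}C]=CZB^j-B^jZC=\{(\g-\mu)\mu^j-(\g-\lambda)\lambda^j\}\,CBC+\g(\lambda^j-\mu^j)\,C.\]
The polynomial in braces is divisible by $\lambda-\mu$, so by (\ref{R}) we may replace $CBC$ by $(1+\lambda\mu)C$. The result is (\ref{psi}) for $\psi(x)=x^{j+1}$.

\head{Proof of Lemma 2}. These facts belong to the theory of the Jeffrey--Kirwan residue \cite{JK,BV}. We give direct arguments.

(i) Integrate against a test function supported in the chamber, so that (\ref{PW}) is available, now for all $u$. Take the $R_a$ distinct and do the integrals one at a time. At each stage, every variable already eliminated has been set equal to $0$ or to $\pm$ a remaining variable. So the next variable enters $\bt\cdot u$ with a coefficient $\nu\cdot\bt$, where $0\ne\nu\in\{0,\pm1\}^N$, and this has constant sign on the chamber. Close the line on the side where the exponential decays. We pick up residues among the points $0$ and $\pm u_b$, and which of these points are enclosed does not depend on $g$.

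In the end we have a signed sum of iterated residues at the origin, the same for all $g$. Each is an integral over a torus $|\ell_j(u)|=\epsilon_j$, with independent linear forms $\ell_j$ and $\epsilon_1\ll\cdots\ll\epsilon_N$. No form in $\A$ vanishes on such a torus or on its dilates. The last assertion follows by expanding $e^{\bt\cdot u}$, since by dilation only the terms of total degree $-N$ contribute.

(ii) If $\alpha_1,\ldots,\alpha_k\in\A$, with repetitions allowed, then $1/\prod\alpha_j(u)$ is the Laplace transform of the image of Lebesgue measure on $\R_+^k$ under $s\mapsto\sum s_j\alpha_j$. A polynomial numerator acts on this measure by differentiation. So $\check g$ is supported in the cone of $\A_g$, which is closed. This gives (ii). It also shows that a fraction whose denominators do not span $\R^N$ contributes nothing on any chamber.

(iii) Any two central chambers are joined by a chain of central chambers in which consecutive ones meet, arbitrarily near $\one$, along a hyperplane $\nu^\perp$ through $\one$. It is enough to show that $\check g$ has no jump at generic points of such a hyperplane near $\one$.

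Suppose first that $\one$ is not in the cone of $\A_g\cap\nu^\perp$. By partial fractions, $g$ is a sum of fractions whose denominators are products of powers of linearly independent forms from $\A_g$. If there are $N$ such forms, the transform is a polynomial inside their cone and zero outside. It can jump across $\nu^\perp$ only along a facet contained in the cone of $\A_g\cap\nu^\perp$, and that cone misses a neighborhood of $\one$.

Otherwise $\deg_\nu g\le-2$. Divide the numerator successively by the denominators that are not orthogonal to $\nu$. This writes $g$ as a sum of fractions $P/\prod_{j=1}^k\alpha_j$, where $P$ is a polynomial in forms orthogonal to $\nu$ and at least two of the $\alpha_j$ are not orthogonal to $\nu$. Since $P$ acts by differentiation along $\nu^\perp$, we may assume $P=1$. We may also assume that the $\alpha_j$ span $\R^N$. The transform is then a constant times the $(k-N)$-dimensional volume of the polytope
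\[\Big\{s\in\R_+^k:\ \sum s_j\alpha_j=\bt\Big\}.\]
This volume is continuous on the cone of the $\alpha_j$, so a jump could occur only along a facet of the cone lying in $\nu^\perp$. Over such a facet the $s_j$ with $\alpha_j\notin\nu^\perp$ vanish. The polytope then has dimension at most $(k-2)-(N-1)<k-N$, and its volume is zero. So there is no jump, and the lemma is proved.

\end{document}
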